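# A SHORT PROOF THAT GLENNIE'S IDENTITY IMPLIES ALL JORDAN s-IDENTITIES IN THREE VARIABLES

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Fix a field $F$ of characteristic 0. Let $J$ be the free Jordan algebra without unit on $x,y,z$, and let $A$ be the free associative algebra with unit on the same generators. The nonzero elements of the kernel $S$ of the natural homomorphism $\pi:J\to A^{(+)}$ are the *s-identities* in three variables. Albert and Paige [2] showed that they exist, and Glennie [3] found one, $G_8$, of degree 8. Sverchkov [5] proved that $G_8$ generates $S$ as a T-ideal. His argument, the only one known to us, lifts every symmetrized word to $J$ by a ten-rule algorithm and reduces the resulting identities by a long case analysis on words. It also depends on his earlier theorem on commutator s-identities [6].

We give a short proof of Sverchkov's theorem that uses no result of [5, 6]. Modulo s-identities of smaller degree, every skew element of $A$ acts on the Jordan algebra as a derivation (Sec. 1). The remaining s-identities are then spanned by the values of one trilinear expression (Sec. 2). Invariance under substitutions forces this expression to vanish outside degree 8 (Secs. 3–5).

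The link between s-identities and derivations comes from Shestakov's form of Glennie's identity (see [4, 6]). The operators $L_w$ below imitate the usual action of the structure Lie algebra on symmetric elements [7]. The map $\sigma$ in Sec. 2 plays the role of the lifting in [5].

We write $a\circ b$ for $ab+ba$ in $A$ and for twice the product in a Jordan algebra. The Jordan operator corresponding to $b\mapsto aba$ is $U_a$, and $U_{a,b}=U_{a+b}-U_a-U_b$. Operators act on the left, and subscripts on graded spaces indicate degree. Let $*$ be the reversal involution of $A$, and let $H$ and $K$ be the spaces of symmetric and skew elements without constant term. We use three classical theorems (see [1, 3, 4]).

**(SM)** (Shirshov–Macdonald) No nonzero element of $S$ has degree at most 1 in one of the variables.

**(C)** (Cohn) $\pi(J)=H$.

**(G)** (Glennie) Put $\gamma(x,y,z)=U_{U_xU_yz,\,x\circ y}\,z-U_xU_yU_z(x\circ y)$. Then $G_8=\gamma(x,y,z)-\gamma(y,x,z)$ is a nonzero element of $S$, of multidegree $(3,3,2)$.

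We also use two standard consequences of the linearized Jordan identity [1]: the commutator of two multiplications is a derivation, and

$$J_m=J_1\circ J_{m-1}+J_2\circ J_{m-2}\qquad(m\ge 3).\tag{1}$$

Let $V$ be the span of $x,y,z$, with $\det(x,y,z)=1$. Recall that a polynomial map on $V^3$ that vanishes on all linearly dependent triples is divisible by $\det$.

## 1. OPERATORS $L_w$ AND DEFECTS

Fix $n\ge6$. Let $T\subseteq S$ be the T-ideal of $J$ generated by all $S_m$ with $m<n$, and put

$$E=J/(T+J_{>n}),\qquad N=S_n/T_n\subseteq E_n .$$

Thus $N$ is the kernel of the induced map $\pi:E\to A/A_{>n}$. Our aim is to show that $N=0$ for $n\ne8$.

By (C), we may identify $E_m$ with $H_m$ for $m<n$. Since $E_n$ annihilates $E$, multiplication by an element of $H$ is well defined on $E$.

Every linear map $V\to E$ extends to an endomorphism of $E$, and hence, by linearization, to a derivation. Every automorphism $\varphi$ of $E$ induces an automorphism of $A/A_{\ge n}$ commuting with $*$, which we also denote by $\varphi$. An endomorphism with $\varphi a\equiv a \pmod{E_{\ge2}}$ for all $a\in V$ is an automorphism and fixes $E_n$ pointwise. We call it *unipotent*.

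A *lift* of $k\in K$ is a derivation of $E$ that induces $r\mapsto[k,r]$ on $E/E_n=H/H_{\ge n}$. Lifts exist, because the values on $V$ can be prescribed. Two lifts of $k$ differ by a derivation with values in $E_n$, so they agree on $E\circ E=E_{\ge2}$.

**Definition.** For $h\in H$ and $p\in E_{\ge 2}$, put $L_hp=h\circ p$. For $k\in K$, let $L_k$ be the restriction to $E_{\ge2}$ of any lift of $k$. For $w=h+k$, put $L_w=L_h+L_k$.

These operators kill $E_n$, so $L_wp\in E$ is also defined for $p\in H_{\ge2}$.

**LEMMA 1.** For $u,w\in A_{\ge1}$ and every automorphism $\varphi$ of $E$,

$$\pi(L_wp)=wp+pw^*,\qquad [L_u,L_w]=L_{[u,w]},\qquad \varphi L_w\varphi^{-1}=L_{\varphi w}.\tag{2}$$

**Proof.** The first and third formulas are clear for symmetric $w$. For skew $w$, the first follows from the Leibniz rule applied to $p=r\circ s$. The third holds because $\varphi$ conjugates a lift of $w$ to a lift of $\varphi w$.

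Let $h,h'\in H$ and $k,k'\in K$. The Leibniz rule gives $[L_k,L_h]=L_{[k,h]}$. The commutator of lifts of $k$ and $k'$ is a lift of $[k,k']$. Finally, the derivation $r\mapsto h\circ(h'\circ r)-h'\circ(h\circ r)$ is a lift of $[h,h']$. ∎

Since $2hh'=h\circ h'+[h,h']$, we obtain

$$2L_{hh'}p=(h\circ h')\circ p+h\circ(h'\circ p)-h'\circ(h\circ p).\tag{3}$$

The right-hand side is symmetric in $h$ and $p$.

**Definition.** For $p,q\in H_{\ge2}$ and $k\in K$, the element

$$e(p,q;k)=L_{pk}\,q+L_{qk}\,p$$

is called a *defect*.

By (2), its image under $\pi$ is $pkq-qkp+qkp-pkq=0$. Hence every defect lies in $N$.

## 2. GENERATION OF s-IDENTITIES BY DEFECTS

Put $I=H_{\ge2}A$. The equality $ah=a\circ h-ha$ for $a\in V$ shows that $I=AH_{\ge2}$ is a $*$-invariant ideal. It is the kernel of the map from $A$ onto the exterior algebra $\Lambda(V)$. Indeed, $I$ contains the squares of elements of $V$, while reversal acts as $-1$ on $\Lambda^2V$ and $\Lambda^3V$, and $\Lambda^4V=0$. In particular,

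$$A_{\ge4}\subseteq I,\qquad A_{\ge8}\subseteq I^2 .$$

Let $M\subseteq E$ be the span of all $L_wq$ with $w\in I$ and $q\in H_{\ge2}$. By (2), we have $V\circ M\subseteq M$, and $\pi(M_m)=H_m\cap I^2$ for $m\le n$. By (1),

$$E_m=V\circ E_{m-1}+M_m\qquad(m\ge3).\tag{4}$$

**LEMMA 2.** $N\subseteq M$.

**Proof.** If $n\ge9$, then $E_{n-1}=M_{n-1}$, and (4) gives $E_n=M_n$.

Let $n=8$. The space $A_3/I_3$ is one-dimensional and $I_3A_4+A_4I_3\subseteq I^2$, so $A_7\subseteq I^2+xyzVzyx$. Hence $E_7=M_7+U_xH_5$. By (SM),

$$x\circ U_xd=(L_{x^2}L_x-L_{x^3})d\in M\qquad(d\in H_5).$$

Thus $x\circ E_7\subseteq M$. The same holds for $y$ and $z$, and again $E_n=M_n$.

For $n=6,7$, one may quote Glennie's theorem that $S_n=0$ [3]; we include a direct argument. On $E_{\ge2}/M$, all $L_w$ with $w\in I$ vanish. Therefore, for $a,b,c\in V$ and $C=[L_a,L_b]$, we have on this space

$$L_a^3=3L_{a^2}L_a-2L_{a^3}=0,\qquad [C,L_c]=L_{[[a,b],c]}=0,\qquad 6C^2L_a=[[L_a^3,L_b],L_b]=0 .$$

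By (4), $E_n/M_n$ is spanned by products of $n-2$ operators $L_a$ applied to elements $q\in H_2$. Since commutators are central, the elements $C^iL_c^jq$ with $j\le2$ and $2i+j=n-2$ suffice. We regard all spaces as $SL(V)$-modules, so that $\Lambda^2V\cong V^*$.

- For $n=6$, the module $E_n/M_n$ is a quotient of $\big(\mathrm{Sym}^2V^*\oplus (V^*\otimes \mathrm{Sym}^2V)\big)\otimes \mathrm{Sym}^2V$, which contains $W=F$ exactly once.
- For $n=7$, the element $C^2L_cq$ vanishes for dependent $a,b,c$, so it is $\det(a,b,c)$ times a linear function of $(a\wedge b)\otimes q$. Thus $E_n/M_n$ is a quotient of $V^*\otimes \mathrm{Sym}^2V$, which contains $W=V$ exactly once.

Apply $\pi$ and then project the first three and the last three letters of each word to $\Lambda^3V$. This gives an equivariant map $E_n\to W$, which is nonzero because $xyzzyx$ and $xyzxzyx$ lie in $H$. It kills $M_n$, because in a product of two elements of $I$ of total degree at most 7, one factor has degree at most 3. So its kernel in $E_n/M_n$ contains no copy of $W$.

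The image of $N$ lies in this kernel. By (SM), the only possible highest weight in $N$ is $(2,2,2)$ or $(3,2,2)$, respectively. Hence $N$ is a sum of copies of $W$, and its image is zero. ∎

**THEOREM 1.** The space $N$ is spanned by defects.

**Proof.** Let $N'$ be the span of the defects. For $p,q\in H_{\ge2}$ and $u\in A$, let $f(p,u,q)$ be the class of $L_{pu}q$ in $E/N'$. Then

$$f(p,u,q)=f(q,u^*,p).\tag{5}$$

This is commutativity for $u=1$, follows from (3) for $u\in H$, and holds by the definition of $N'$ for $u\in K$.

For each $m\ge2$ we have $I_m=H_m+I_{m-1}V$. Choose symmetric elements forming a basis of $I_m$ modulo $I_{m-1}V$, and let $B$ be the set of all chosen elements. Since $I_{m-1}V\cong I_{m-1}\otimes V$, induction on the degree gives $I=\bigoplus_{g\in B}gA$. Applying $*$ gives $I=\bigoplus_{g\in B}Ag$. Hence $I^2=\bigoplus_{g,g'\in B}gAg'$, and there is a linear map

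$$\sigma:I^2\to E/N',\qquad \sigma(gug')=f(g,u,g').$$

For fixed $q$, the class $f(p,u,q)$ is a linear function of the product $pu$. By (5), for fixed $p$ it is a linear function of $uq$. Expanding $p$ in $\bigoplus gA$ and then $q$ in $\bigoplus Ag'$, we find that $\sigma(puq)=f(p,u,q)$ for all $p,q\in H_{\ge2}$. Now (5) gives $\sigma(s^*)=\sigma(s)$ for all $s\in I^2$.

Let $r\in N$. By Lemma 2, $r=\sum L_{w_i}q_i$, where $w_i\in I$, $q_i\in H_{\ge 2}$, and each $w_iq_i$ has degree $n$. Put $s=\sum w_iq_i$. Then $s+s^*=\pi(r)=0$, and the class of $2r$ is $2\sigma(s)=\sigma(s+s^*)=0$. ∎

## 3. REDUCTION OF DEFECTS

We will use the associative identity

$$[r\circ s,t]=[r,s\circ t]+[s,r\circ t].\tag{6}$$

**LEMMA 3.** Let $p,q\in H_{\ge2}$, $d\in H$, $k\in K$, and $a,b,c\in V$. Then

$$e(p,q;a\circ k)=e(a\circ p,q;k)+e(p,a\circ q;k),\tag{7}$$

$$e(\varphi p,\varphi q;\varphi k)=e(p,q;k)\quad\text{for unipotent }\varphi,\tag{8}$$

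$$e(p,p;[p,d])=0,\tag{9}$$

$$e(a^2,b^2;[c,d])=0\quad\text{for linearly dependent }a,b,c.\tag{10}$$

**Proof.** Since $[a,pk]=(a\circ p)k-p(a\circ k)$, formula (2) gives

$$L_aL_{pk}q=L_{pk}(a\circ q)+L_{(a\circ p)k}\,q-L_{p(a\circ k)}\,q .$$

Add the same equality with $p$ and $q$ exchanged. The left side becomes $L_ae(p,q;k)=0$, which proves (7). Relation (8) follows from (2), since $\varphi$ fixes $E_n$.

We have $2p[p,d]=[p,[p,d]]+[p^2,d]$, so the left side of (9) is

$$[p,[p,d]]\circ p+[L_{p^2},L_d]\,p .$$

This is a Jordan polynomial in $p$ and $d$ whose associative image is zero. It vanishes by (SM).

In (10), let $a,b,c$ lie in the span of $s,t\in V$, and regard $s,t,d$ as three letters. Write $a^2[c,d]=h+k$ with $h$ symmetric and $k$ skew. Then

$$L_{a^2[c,d]}\,b^2=h\circ b^2+b\circ[k,b].$$

By (C), both $h$ and $[k,b]$ are Jordan polynomials in $s,t,d$, linear in $d$. The other term of the defect has the same form. So the defect is the value of a Jordan polynomial in $s,t,d$ that is linear in $d$ and has zero associative image. It vanishes by (SM). ∎

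**Definition.** Using (10), define $\omega:V\times V\times H\to N$ by

$$e(a^2,b^2;[c,d])=\det(a,b,c)\,\omega(a,b;d).$$

Comparison of degrees shows that $\omega$ is trilinear and independent of $c$. It is skew in $a,b$, because the left side is symmetric in them. It depends only on the component of $d$ of degree $n-5$.

**LEMMA 4.** The values of $\omega$ span $N$.

**Proof.** Let $N'$ be their span. By Theorem 1, it suffices to show that every $e(p,q;k)$ lies in $N'$.

First let $k\in[H,H]$. Since $V$ generates the Jordan algebra $H$, identity (6) gives $[H,H]=[V,H]$. The space $H_{\ge2}$ is spanned by squares, so we may take $p=r^2$ and $q=s^2$ with $r,s\in H$. By Zariski density, we may assume that the linear parts $a,b$ of $r,s$ are independent. Choose a unipotent $\varphi$ with $\varphi a=r$ and $\varphi b=s$. By (8),

$$e(r^2,s^2;k)=e(a^2,b^2;\varphi^{-1}k).$$

This lies in $N'$, since $\varphi^{-1}k\in[H,H]=[V,H]$ modulo $A_{\ge n}$.

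For the general case, note that $K=[V,H]+V\circ K$. Indeed, if $w=a(h+k')$ with $a\in V$, $h\in H$, $k'\in K$, then $w-w^*=[a,h]+a\circ k'$. Now apply (7) and induction on the degree of $k$. ∎

## 4. IDENTITIES FOR $\omega$

From now on, $L_a$ with $a\in V$ denotes the operator $d\mapsto a\circ d$ on $H$, and $x,y,z$ stands for an *arbitrary* basis of $V$ with determinant 1. Put

$$X=L_x,\qquad Y=L_y,\qquad \beta(r,s)=e(x^2,y^2;[r,s])\quad(r,s\in H).$$

The form $\beta$ is skew, and $\beta(z,d)=\omega(x,y;d)$. By (10) and (6),

$$\beta(c,r)=0,\qquad \beta(c\circ r,s)=\beta(r,c\circ s)\qquad(c\in Fx+Fy).\tag{11}$$

For $p\in H_{\ge2}$, let $D_p$ be the derivation of $A$ that kills $x$ and $y$ and sends $z$ to $p$.

**LEMMA 5.** Let $l\ge0$ and $\lambda(d)=\omega(x,y;X^ld)$. For $p,q\in H_{\ge2}$ and $a,b\in V$,

$$\lambda(D_pq+D_qp)=0,\tag{12}$$

$$\lambda([L_a,L_b]\,p)=0.\tag{13}$$

**Proof.** Apply (8) to the automorphism that fixes $x,y$ and sends $z$ to $z+\varepsilon p$, where $\varepsilon\in F$. The coefficient of $\varepsilon$ gives $e(x^2,y^2;D_pk)=0$. For $k=[z,X^lq]$, this reads

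$$\lambda(D_pq)=-\beta(p,X^lq).$$

By (11), the right side is skew in $p$ and $q$. This proves (12).

Define operators $P_p$ on $H_{\ge2}$ by $P_pd=D_dp$. Then (12) says that $\lambda$ vanishes on the image of every $D_p+P_p$. Applying $[D_p,D_d]=D_{D_pd-D_dp}$ to $q$, we get $[D_p,P_q]=P_{D_pq}-P_qP_p$. Consequently, with $r=D_pq-D_qp$,

$$[D_p+P_p,\;D_q+P_q]=D_r+P_r+2[P_p,P_q].$$

So $\lambda$ vanishes on the image of $[P_p,P_q]$. Since $P_{x\circ z}=L_x$, $P_{y\circ z}=L_y$ and $P_{z^2}=L_z$, this proves (13). ∎

**LEMMA 6.** For $a,b,c_1,\dots,c_l\in V$, the map

$$t(a,b;c_1\cdots c_l):\ d\longmapsto\omega(a,b;L_{c_1}\cdots L_{c_l}d)\qquad(d\in H_{\ge2})$$

is a linear combination of the maps $t(x,y;x^l)$ for various bases $x,y,z$.

**Proof.** We use induction on $l$. The case $l=0$ is clear. For $l\ge1$, the statement for smaller lengths and (13) show that adjacent $c_i$ may be exchanged. Thus $t$ is symmetric in the $c_i$, and it suffices to consider $t(a,b;c^l)$.

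We claim that

$$\omega(a,b;c\circ d)+\omega(b,c;a\circ d)+\omega(c,a;b\circ d)=0.\tag{14}$$

The left side is alternating in $a,b,c$, so we may take $(a,b,c)=(x,y,z)$. Since $\omega(x,y;z\circ d)=e(x^2,y^2;[z^2,d])$, relation (14) is then the full linearization of (9) in $p$, evaluated at $x^2,y^2,z^2$.

For every $\varepsilon\in F$, the map

$$t\big(c+\varepsilon a,\,b;\,(c+\varepsilon a)^l\big)-t\big(c+\varepsilon b,\,a;\,(c+\varepsilon b)^l\big)$$

lies in the required span. Hence so does its coefficient of $\varepsilon$. By (14), this coefficient is

$$2t(a,b;c^l)+l\,\big(t(c,b;ac^{l-1})-t(c,a;bc^{l-1})\big)=(l+2)\,t(a,b;c^l).\qquad∎$$

## 5. MAIN RESULT

**LEMMA 7.** If $n\ne8$, then $N=0$. If $n=8$, then $\dim N\le3$.

**Proof.** For $n=6$, Lemma 4 shows that $N$ is spanned by the elements $\beta(z,c)$ with $c\in V$. These vanish by (11) and skew-symmetry.

Let $n\ge7$. For $0\le l\le n-7$, let $N^{(l)}$ be the span of all $\omega(a,b;L_{c_1}\cdots L_{c_l}d)$ with $d\in H_{n-5-l}$. By Lemma 4, $N^{(0)}=N$.

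We show that $N^{(l)}\subseteq N^{(l+1)}$ for $l<n-7$. By Lemma 6, it is enough to consider $\lambda(d)=\omega(x,y;X^ld)$, where now $\deg d\ge3$. If $d\in V\circ H$, there is nothing to prove. By (1), the remaining case is $d=p\circ r$ with $p\in H_2$ and $r\in H$. For $q=z\circ r$ we have

$$D_pq+D_qp=p\circ r+z\circ D_pr+D_qp .$$

Since $p$ is quadratic, the last two terms lie in $V\circ H$. So (12) gives $\lambda(d)\in N^{(l+1)}$.

Now put $l=n-7$. We have shown that $N=N^{(l)}$. By Lemma 6, $N$ is spanned by the elements $\omega(a,b;L_a^lc^2)$ with $a,b,c\in V$. These vanish for dependent $a,b,c$, because (11) gives

$$2\beta(z,X^lc^2)=\beta(L_cX^lz,c)=0\qquad(c\in Fx+Fy).$$

Therefore

$$\omega(a,b;L_a^lc^2)=\det(a,b,c)\,g(a,c),\tag{15}$$

where $g$ has degree $l$ in $a$, is linear in $c$, and does not involve $b$. The values of $g$ span $N$.

For a word $u$ in $X,Y$, put $\theta(u)=\beta(z,uz)$. Substitute $(x,y,y+\varepsilon z)$ and $(x,y,x+\varepsilon z)$ into (15). The coefficients of $\varepsilon$ give

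$$g(x,y)=\theta(X^lY),\qquad g(x,x)=\theta(X^{l+1}).$$

By (11) and skew-symmetry, $\theta(Y)=\theta(X^2)=0$. For nonempty words $u,v$, relation (12) with exponent $0$, $p=uz$ and $q=vz$ gives $\theta(uv)=-\theta(vu)$. A word of length at least 3 is a product of three nonempty words, and

$$\theta(uvw)=-\theta(vwu)=\theta(wuv)=-\theta(uvw).$$

So $\theta$ vanishes on all such words.

If $n\ne8$, then $l\ne1$, so $g(x,y)=0$ for every independent pair $x,y$. Hence $g=0$. If $n=8$, then $g$ is bilinear and $g(x,x)=0$ for all $x$. Thus $g$ factors through the three-dimensional space $\Lambda^2V$. ∎

**THEOREM 2** (Sverchkov [5]). Over a field of characteristic 0, the ideal $S$ of Jordan s-identities in three variables is generated, as a T-ideal, by $G_8$.

**Proof.** By (SM), $S_n=0$ for $n\le5$. Lemma 7 then gives $S_6=0$, $S_7=0$ and $\dim S_8\le3$ in turn. By (G), the three polynomials obtained from $G_8$ by cyclic permutations of the variables are nonzero elements of $S_8$. Their multidegrees are different, so they form a basis of $S_8$.

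For $n\ge9$, Lemma 7 says that $S_n$ lies in the T-ideal generated by the s-identities of smaller degree. Induction on $n$ completes the proof. ∎

**Remark.** The argument also proves, without machine computation, that $\dim S_8=3$. Kashuba and Mathieu [8] note that they did not find a full proof of this fact in the literature. For computer calculations in low degrees, see [9].
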